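\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\ep}{\varepsilon}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{A Ghouila-Houri theorem for squares of Hamiltonian cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Ghouila-Houri from 1960, minimum total degree $n$ forces a Hamiltonian cycle in a strongly connected digraph on $n$ vertices, although about $3n/2$ is needed without connectivity. For the square of a Hamiltonian cycle, DeBiasio, Han, Lo, Molla, Piga and Treglown showed that the threshold without connectivity is asymptotically $8n/5$. They asked whether, for squares and higher powers, a connectivity assumption again lowers the threshold. We prove that it does. If any two disjoint edges are robustly joined by short square paths, then total degree $(4/3+o(1))n$ forces the square of a Hamiltonian cycle, and the constant $4/3$ is best possible. For $k$th powers with $k\ge3$, we show that the corresponding constant lies between $2-\frac{2}{k+1}$ and $2-\frac{2}{k+2}$.
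\end{abstract}

\section{Introduction}

Our digraphs have no loops and at most one edge in each direction between two vertices. The total degree of a vertex is its in-degree plus its out-degree, and $\delta(D)$ is the least total degree in $D$. A \emph{$k$-path} is a sequence $v_1\dots v_m$ of distinct vertices in which $(v_i,v_{i+j})$ is an edge whenever $1\le j\le k$ and $i+j\le m$. A \emph{$k$-cycle} is defined in the same way, with $m\ge k+1$ and indices read modulo $m$. Thus a spanning $k$-cycle is the $k$th power of a Hamiltonian cycle. A $k$-path on exactly $k$ vertices will be called a \emph{$k$-end}.

P\'osa (for $k=2$) and Seymour conjectured that a graph on $n$ vertices with minimum degree at least $\frac{k}{k+1}n$ contains the $k$th power of a Hamiltonian cycle. In 1998, Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS} proved this for large $n$. For digraphs, the case $k=1$ has been understood since 1960.

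\begin{theorem}[Ghouila-Houri \cite{GH}]\label{thm:GH}
Every strongly connected digraph $D$ on $n$ vertices with $\delta(D)\ge n$ has a Hamiltonian cycle.
\end{theorem}

If connectivity is not assumed, the threshold rises to $\lfloor 3n/2\rfloor-1$. So the effect of strong connectivity is to bring the threshold down to exactly twice the undirected one.

Treglown \cite{T} raised the problem of finding $k$th powers of Hamiltonian cycles in digraphs of large semi-degree. The total degree version was introduced by DeBiasio, Han, Lo, Molla, Piga and Treglown \cite{DHLMPT}. They constructed digraphs with total degree $(2-\frac2{k+3})n-O(1)$ and no spanning $k$-cycle, conjectured that these are extremal, and confirmed this asymptotically for squares.

\begin{theorem}[DeBiasio et al.\ \cite{DHLMPT}]\label{thm:85}
For every $\eta>0$ and all large $n$, every digraph $D$ on $n$ vertices with $\delta(D)\ge(\frac85+\eta)n$ contains the square of a Hamiltonian cycle.
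\end{theorem}

In 2026, Wang, Wei and Yan \cite{WWY} obtained the exact form of Theorem \ref{thm:85}. What fails in the extremal digraphs is connectivity: some $k$-ends cannot be reached from others by a $k$-path. For this reason the authors of \cite[Section 1.1]{DHLMPT} asked whether the degree bound can be significantly relaxed under a connectivity assumption, and suggested one modeled on the conclusion of their connecting lemma. We use the following version.

\begin{definition}
A digraph on $n$ vertices is \emph{$(k,\xi)$-connected} if, for any two disjoint $k$-ends $X,Y$ and any set $U$ of at most $\xi n$ vertices, some $k$-path begins with $X$, finishes with $Y$, and has at most $1/\xi$ further vertices, none of them in $U$.
\end{definition}

This assumption cannot take us below twice the undirected threshold.

\begin{example}\label{ex:lower}
Let $n$ be large. Delete from the complete digraph on $n$ vertices all edges inside a set $I$ of size $\lfloor\frac n{k+1}\rfloor+1$. The resulting digraph has total degree at least $(2-\frac2{k+1})n-2$. It is $(k,\frac1{4k})$-connected, since any $k$ new vertices outside $I$ join two given $k$-ends. It has no spanning $k$-cycle, since at most one of any $k+1$ consecutive vertices lies in $I$.
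\end{example}

Our main result is that for squares this bound is asymptotically attained, just as in Theorem \ref{thm:GH}.

\begin{theorem}\label{thm:square}
For all $\eta,\xi>0$ and all large $n$, every $(2,\xi)$-connected digraph $D$ on $n$ vertices with $\delta(D)\ge(\frac43+\eta)n$ contains the square of a Hamiltonian cycle.
\end{theorem}

The question of \cite{DHLMPT} has a positive answer for all higher powers too. Here our bound is strictly below $2-\frac{2}{k+3}$, but it does not match Example \ref{ex:lower}.

\begin{theorem}\label{thm:higher}
For all $k\ge3$, all $\eta,\xi>0$ and all large $n$, every $(k,\xi)$-connected digraph $D$ on $n$ vertices with $\delta(D)\ge(2-\frac2{k+2}+\eta)n$ contains the $k$th power of a Hamiltonian cycle.
\end{theorem}

We also obtain a statement in which connectivity plays no role. Enlarging $I$ in Example \ref{ex:lower} shows that its constant is again best possible.

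\begin{theorem}\label{thm:cover}
For all $\eta,\ep>0$ and all large $n$, every digraph $D$ on $n$ vertices with $\delta(D)\ge(\frac43+\eta)n$ contains disjoint $2$-cycles, each of length at least $1/\ep$, which cover all but at most $\ep n$ vertices.
\end{theorem}

At this degree, perfect tilings by transitive triangles were known; see Czygrinow, DeBiasio, Kierstead and Molla \cite{CDKM}. Such tilings do not yield Theorem \ref{thm:cover}, because a blow-up of a transitive triangle contains no $2$-path on four vertices.

\section{Overview}

We first cover almost all of $D$ by complete blow-ups of digraphs of constant order which inherit the degree condition. This is a simple form of the blow-up cover method of Lang and Sanhueza-Matamala \cite{LS}. Short connecting paths then link the blow-ups and pick up the remaining vertices. These paths remove a few vertices from the blow-ups, and each blow-up must be able to absorb the resulting imbalance. As in the work of Keevash and Mycroft \cite{KM}, this comes down to a fractional condition and a lattice condition. Verifying them is the heart of the paper.

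Throughout, $k\ge2$ and
\[
r=\begin{cases}3&\text{if }k=2,\\ k+2&\text{if }k\ge3.\end{cases}
\]
For vertices $x,y$ of a digraph, let $b(x,y)$ count how many of $(x,y)$ and $(y,x)$ fail to be edges, so that $b(x,x)=2$. Write $b(x,X)=\sum_{y\in X}b(x,y)$, and $(bp)(x)=\sum_y b(x,y)p(y)$ for a vector $p$. The degree hypothesis of our three theorems says that
\begin{equation}\label{eq:deg}
b(x,V(D))\le(2/r-\eta)n\quad\text{for all }x\in V(D).
\end{equation}

A \emph{closed $k$-walk} is a sequence $W=w_1\dots w_m$ of vertices, not necessarily distinct, such that $(w_i,w_{i+j})$ is an edge for all $i$ and all $1\le j\le k$, with indices modulo $m$. Since there are no loops, $m\ge k+1$. Let $\chi_W(x)$ be the number of occurrences of $x$ in $W$. For a digraph $R$ on $s$ vertices, let $\cW(R)$ be the set of its closed $k$-walks of length at most $3s$.

\begin{proposition}\label{prop:walks}
Let $R$ be a digraph on at least $k+3$ vertices, and let $\mu$ be a probability vector on $V(R)$ with $(b\mu)(x)<2/r$ for every vertex $x$. Then
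\begin{enumerate}
\item $\mu$ is a nonnegative combination of the vectors $\chi_W$ with $W\in\cW(R)$, and
\item these vectors generate the group $\mathbb Z^{V(R)}$.
\end{enumerate}
\end{proposition}

Section \ref{sec:build} derives the theorems from Proposition \ref{prop:walks}, and Section \ref{sec:walks} proves the proposition. For (i), a fixed point argument removes the weights from the problem and leaves a question about vertex sets which only just contain a short closed walk.

Call a set $X$ \emph{nearly complete} if $b(x,X-x)\le1$ for all $x\in X$; that is, its missing edges form a matching. Such sets were used for tiling problems by Czygrinow, DeBiasio, Molla and Treglown \cite{CDMT}. We need the following exchange property.

\begin{observation}\label{obs:swap}
\begin{enumerate}
\item If $X$ is nearly complete and $b(x,X)\le1$, then $x\notin X$, and either $X+x$ is nearly complete, or some $X-y+x$ with $y\in X$ is nearly complete and has fewer missing edges than $X$.
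\item Every vertex set $S$ has a nearly complete subset $X$ with $b(x,X)\ge2$ for all $x\in S$.
\item A nearly complete set of $k+2$ vertices can be ordered as a $k$-cycle.
\end{enumerate}
\end{observation}

\begin{proof}
(i) We have $x\notin X$ because $b(x,x)=2$. If $X+x$ is not nearly complete, then the one edge missing at $x$ involves a vertex $y$ which already misses an edge in $X$. Replace $y$ by $x$.

(ii) Among the largest nearly complete subsets of $S$, choose one with the fewest missing edges, and apply (i).

(iii) For each missing edge $(u,v)$, place $v$ immediately before $u$. Then $v$ comes $k+1$ steps after $u$ in the cyclic order.
\end{proof}

\section{Building the cycle}\label{sec:build}

Fix $\eta>0$. A \emph{template} is a digraph $R$ on $s\ge k+3$ vertices with $b(x,V(R))\le(2/r-\eta/2)s$ for all $x$. A \emph{$t$-blow-up} of $R$ in $D$ is a family of disjoint $t$-sets $V_x$, $x\in V(R)$, called \emph{classes}, such that $D$ contains every edge from $V_x$ to $V_y$ whenever $(x,y)\in E(R)$.

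\begin{lemma}\label{lem:cover}
For every $\ep\in(0,1)$ there is an $s$ such that the following holds for every $t$ and all large $n$. If $D$ has $n$ vertices and satisfies \eqref{eq:deg}, then all but at most $\ep n$ of its vertices can be partitioned into $t$-blow-ups of templates on $s$ vertices.
\end{lemma}

\begin{lemma}\label{lem:fill}
Let $R$ be a template, let $a\in\mathbb N$, and let $t$ be large in terms of $R$ and $a$. Every vector $m\in\mathbb Z^{V(R)}$ with entries in $[(1-\eta/4)t,t]$ can be written as $\sum_{W\in\cW(R)}a_W\chi_W$ with integers $a_W\ge a$.
\end{lemma}

We derive the theorems before proving these lemmas.

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Apply Lemma \ref{lem:cover} with $t$ large. In each blow-up apply Lemma \ref{lem:fill} with $a\ge1/\ep$ and every entry of $m$ equal to $t$. For each $W$, traverse $W$ exactly $a_W$ times, replacing each occurrence of $x$ by a new vertex of $V_x$. This partitions the blow-up into $2$-cycles of length at least $a$.
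\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:square} and \ref{thm:higher}]
We may assume that $\xi\le\frac1{k+1}$. Choose $\ep>0$ with
\begin{equation}\label{eq:eps}
2\ep(2k+1/\xi)(1+8/\eta)\le\xi .
\end{equation}
Take $s$ from Lemma \ref{lem:cover}, then $t$ large, and then $n$ large. Lemma \ref{lem:cover} gives a family of blow-ups and a set $V_0$ of at most $\ep n$ uncovered vertices.

A \emph{piece} is either a vertex of $V_0$, or a pair consisting of one of the blow-ups and a walk $W\in\cW(R)$, where $R$ is its template. As $t$ is large, there are at most $2\ep n$ pieces. We give each piece two $k$-ends, its \emph{entrance} and its \emph{exit}, and then join the pieces. This takes three steps.

First, for every piece of the second kind, choose an entrance from the classes of the first $k$ terms of $W$ and an exit from the classes of the last $k$ terms, all of these $k$-ends being disjoint. This uses fewer than $\eta t/8$ vertices of each class. Second, for each $v\in V_0$, choose a $k$-end containing $v$ to serve as both its entrance and its exit. Third, order the pieces cyclically, and join the exit of each to the entrance of the next by a $k$-path with at most $1/\xi$ further vertices.

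We carry out the last two steps greedily. The vertices of $V_0$ count as used from the start. At any moment, let $U$ consist of the used vertices together with all classes containing at least $\eta t/8$ used vertices. At most $2\ep n(2k+1/\xi)$ vertices are ever used, so $|U|\le\xi n$ by \eqref{eq:eps}. We always take new vertices outside $U$. In the third step this is possible because $D$ is $(k,\xi)$-connected. For the second step, let $X$ be a $k$-path on fewer than $k$ vertices. By \eqref{eq:deg}, at most $(k-1)n/r$ vertices $w$ have $b(w,X)\ge2$. As $r\ge k+1$, some $w\notin U$ has $b(w,X)\le1$, and such a vertex can be placed at the beginning or at the end of $X$. Starting from $X=v$ we obtain the required $k$-end.

In the end each class has at most $\eta t/8+k+1/\xi\le\eta t/4$ used vertices. Fix a blow-up with template $R$. Let $m(x)$ be the number of vertices of $V_x$ which are unused or were chosen in the first step. By Lemma \ref{lem:fill}, $m=\sum a_W\chi_W$ with every $a_W\ge2$. These vertices can therefore be partitioned into $k$-paths, one for each $W\in\cW(R)$, which follows $W$ exactly $a_W$ times from the chosen entrance to the chosen exit.

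We now have a cyclic sequence of $k$-paths covering $V(D)$, in which consecutive paths overlap in a $k$-end and no other vertices are repeated. Their union is a spanning $k$-cycle.
\end{proof}

\subsection{Covering}

We use two standard results on $s$-uniform hypergraphs. Disjoint sets $U_1,\dots,U_s$ are \emph{$\alpha$-regular} if the density of crossing edges changes by at most $\alpha$ on passing to any subsets $U_i'\subseteq U_i$ with $|U_i'|\ge\alpha|U_i|$. The weak regularity lemma \cite{Ch} says that, for large $n$, all but at most $\alpha n$ vertices of an $n$-vertex hypergraph can be split into $q$ equal parts, where $1/\alpha\le q\le Q(s,\alpha)$, so that all but at most $\alpha\binom qs$ of the $s$-sets of parts are $\alpha$-regular. A theorem of Erd\H os \cite{E} says that, for fixed $t$ and $c>0$, an $s$-partite hypergraph of density at least $c$ with large equal parts contains a complete $s$-partite hypergraph with $t$ vertices in each part.

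\begin{proof}[Proof of Lemma \ref{lem:cover}]
Choose $s\ge\max\{k+3,8/\eta\}$ so that $\rho:=se^{-\eta^2s/32}\le\ep/10$. Let $H$ be the hypergraph of $s$-sets which induce templates in $D$. If $S$ is a random $s$-set containing a given vertex $x$, then $b(x,S)-2$ is a sum of $s-1$ numbers in $[0,2]$, sampled without replacement from a population with mean at most $2/r-\eta$. By Hoeffding's inequality, it exceeds its mean by $\eta s/4$ with probability at most $e^{-\eta^2s/32}$. Since $2\le\eta s/4$, a union bound shows that at most a $\rho$-fraction of all $s$-sets lie outside $H$.

Apply the weak regularity lemma to $H$ with $\alpha=\ep/(10s^2)$. At least half of all $s$-sets of vertices meet $s$ different parts. Hence all but a $(4\rho+\alpha)$-fraction of the $s$-sets of parts are $\alpha$-regular with density at least $1/2$; call these \emph{good}. A random grouping shows that there are $\lfloor q/s\rfloor$ disjoint $s$-sets of parts of which all but a $(4\rho+\alpha)$-fraction are good.

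We remove blow-ups from each good group one at a time. While an $\alpha$-fraction of each part remains, $H$ has density at least $1/4$ on what remains. Color each crossing edge by the digraph it induces, with vertices labeled by their parts. There are at most $2^{s^2}$ colors, so the theorem of Erd\H os applied to the most frequent one gives a $t$-blow-up of a template. When the process stops, at most $(\alpha+s\alpha+(4\rho+\alpha)+\alpha)n\le\ep n$ vertices are uncovered.
\end{proof}

\subsection{Balancing}

\begin{proof}[Proof of Lemma \ref{lem:fill}]
Let $\sigma=\sum_{W\in\cW(R)}\chi_W$. Proposition \ref{prop:walks}(ii) applies to $R$ with $\mu$ uniform. So there is an integer $c$ such that each of the finitely many integer vectors between $0$ and $\sigma$ is an integer combination of the $\chi_W$ with coefficients in $[-c,c]$.

Put $m'=m-(a+c)\sigma$. For large $t$, its entries lie in $[(1-\eta/2)t,t]$. The probability vector $\mu$ proportional to $m'$ therefore satisfies
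\[
(b\mu)(x)\le\frac{2/r-\eta/2}{1-\eta/2}<\frac2r\quad\text{for all }x.
\]
By Proposition \ref{prop:walks}(i), $m'=\sum\alpha_W\chi_W$ with all $\alpha_W\ge0$. The integer vector $m'-\sum\lfloor\alpha_W\rfloor\chi_W$ lies between $0$ and $\sigma$, so it equals $\sum c_W\chi_W$ for some integers $c_W\in[-c,c]$. Take $a_W=a+c+\lfloor\alpha_W\rfloor+c_W$.
\end{proof}

\section{Closed walks}\label{sec:walks}

In this section $R$ and $\mu$ are as in Proposition \ref{prop:walks}, and $V=V(R)$. For a nonnegative vector $p$ on $V$, write $|p|=\sum_xp(x)$. We say that $p$ \emph{dominates} $x$ if $(bp)(x)\ge2$, and that it dominates a set if it dominates each member.

\subsection{Removing the weights}

We need the following parametric form of Brouwer's fixed point theorem.

\begin{theorem}[Browder \cite{B}]\label{thm:browder}
Let $Q$ be a cube in $\mathbb R^d$ and let $\Phi:[\tau_0,\tau_1]\times Q\to Q$ be continuous. Then the set $\{(\tau,\lambda):\Phi(\tau,\lambda)=\lambda\}$ has a connected subset containing a point with $\tau=\tau_0$ and a point with $\tau=\tau_1$.
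\end{theorem}

We apply it to follow the solutions of a linear complementarity problem as a parameter varies, an idea which goes back to Lemke \cite{L}.

\begin{lemma}\label{lem:homotopy}
Suppose that some nonempty subsets of $V$ are declared \emph{rich}, and that supersets of rich sets are rich. Let $\cP$ be a finite set of nonnegative vectors $p$ with $|p|=r$. Assume that
\begin{enumerate}
\item every nearly complete set of $r+1$ vertices is rich, and
\item whenever $S$ is not rich and $S+z$ is rich, some $p\in\cP$ supported on $S+z$ dominates $S$.
\end{enumerate}
Then $r\mu$ is a convex combination of vectors in $\cP$.
\end{lemma}

\begin{proof}
By the separating hyperplane theorem it suffices to find, for each $f\in\mathbb R^V$, a vector $p\in\cP$ with $\ip fp\ge r\ip f\mu$. Put $M=\max_xf(x)$ and $\theta=\max_x(b\mu)(x)<2/r$.

Call $(\tau,\lambda)\in\mathbb R\times\mathbb R_{\ge0}^V$ an \emph{equilibrium} if
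\[
f(x)\le\tau+(b\lambda)(x)\quad\text{for all }x\in V,
\]
with equality whenever $\lambda(x)>0$. Its \emph{tight set} $T$ consists of all $x$ for which equality holds; thus $T$ contains the support of $\lambda$. Averaging over $\mu$ and using the symmetry of $b$, we see that every equilibrium satisfies
\begin{equation}\label{eq:avg}
\ip f\mu\le\tau+\ip{\lambda}{b\mu}\le\tau+\theta|\lambda|.
\end{equation}

Let $\tau_1=M+1$. An equilibrium with $\tau=\tau_1$ has empty tight set, so its support is not rich. Since $\theta r/2<1$, we can choose $\tau_0<M$ with
\[
\ip f\mu-\tau_0>\tfrac{\theta r}2(M-\tau_0).
\]
We claim that every equilibrium with $\tau=\tau_0$ has rich support. If not, apply Observation \ref{obs:swap}(ii) to the support to get a set $X$, and note that $|X|\le r$ by (i). Then
\[
2|\lambda|\le\sum_x\lambda(x)b(x,X)=\sum_{y\in X}(b\lambda)(y)=\sum_{y\in X}(f(y)-\tau_0)\le r(M-\tau_0),
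\]
which together with \eqref{eq:avg} contradicts the choice of $\tau_0$.

Let $Q=[0,(M-\tau_0)/2]^V$ and define $\Phi:[\tau_0,\tau_1]\times Q\to Q$ by
\[
\Phi(\tau,\lambda)(x)=\tfrac12\max\Big\{0,\ f(x)-\tau-\sum_{y\ne x}b(x,y)\lambda(y)\Big\}.
\]
As $b(x,x)=2$, every solution of $\Phi(\tau,\lambda)=\lambda$ is an equilibrium. Theorem \ref{thm:browder} therefore gives a connected set $\mathcal C$ of equilibria which reaches both $\tau_0$ and $\tau_1$. Consider the points of $\mathcal C$ whose support is not rich, and the points of $\mathcal C$ whose tight set is rich. Both sets are closed in $\mathcal C$, because passing to a limit can only shrink the support and enlarge the tight set. They are nonempty and they cover $\mathcal C$. Hence they have a common point $(\tau,\lambda)$.

Starting from the support of $\lambda$, add vertices of $T$ one at a time until the set becomes rich. We obtain a set $S$ which contains the support and is not rich, and a vertex $z$ such that $S+z\subseteq T$ is rich. Take $p$ as in (ii). By \eqref{eq:avg},
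\[
\ip fp=r\tau+\ip{b\lambda}{p}=r\tau+\ip{\lambda}{bp}\ge r\tau+2|\lambda|\ge r(\tau+\theta|\lambda|)\ge r\ip f\mu. \qedhere
\]
\end{proof}

\subsection{Higher powers}

\begin{proof}[Proof of Proposition \ref{prop:walks} for $k\ge3$]
Here $r=k+2$. Call a set rich if it contains a nearly complete $r$-set, and let $\cP$ consist of the indicator vectors of the nearly complete $r$-sets. Suppose that $S$ is not rich and $S+z$ is. Choose a nearly complete $r$-set $X\subseteq S+z$ with the fewest missing edges; necessarily $z\in X$. If some $x\in S$ had $b(x,X)\le1$, then $X+x$ would be nearly complete by Observation \ref{obs:swap}(i), and $X+x-z$ would make $S$ rich. So the indicator vector of $X$ dominates $S$. By Lemma \ref{lem:homotopy}, $r\mu$ lies in the convex hull of $\cP$, and (i) follows from Observation \ref{obs:swap}(iii).

For (ii), fix $x\in V$. Since $r(b\mu)(x)<2$, some nearly complete $r$-set $X$ has $b(x,X)\le1$. Order $X$ as a $k$-cycle $W$. Insert $x$ immediately after $y\in X$ if $(x,y)$ is missing, immediately before $y$ if $(y,x)$ is missing, and anywhere if $b(x,X)=0$. No distance between old vertices decreases, so the result is a $k$-cycle $W'$. The difference $\chi_{W'}-\chi_W$ is the unit vector at $x$.
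\end{proof}

\subsection{Squares}

From now on $k=2$ and $r=3$, and a \emph{walk} means a member of $\cW(R)$. A pair of vertices $xy$ is \emph{full} if $b(x,y)=0$ and \emph{single} if $b(x,y)=1$. A \emph{tournament} is a set in which all pairs are single. A \emph{triangle} is a $3$-set in which all pairs are full. A \emph{box} consists of two disjoint single pairs such that the four pairs between them are full. Triangles and boxes can be ordered as walks, the latter by Observation \ref{obs:swap}(iii).

Call a set \emph{rich} if it contains a triangle or a box. Every nearly complete $4$-set is rich, so condition (i) of Lemma \ref{lem:homotopy} holds. For condition (ii) we use four kinds of \emph{configurations}. Each has a distinguished vertex $z$, its \emph{apex}, and comes with a vector $p$, supported on its vertices, with $|p|=3$.

\begin{itemize}
\item[$A_j$:] ($j\ge1$) A tournament $K$ of order $j$ and two more vertices $y,z$, where every pair containing $y$ or $z$ is full. Put $p(y)=1$ and $p=\frac2{j+1}$ on $K+z$.

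\item[$P$:] Vertices $v_1,v_2,v_3,v_4,z$, where $v_1v_2$, $v_2v_3$, $v_3v_4$ are single and all other pairs are full. Put $p(v_1)=p(v_4)=\frac67$ and $p(v_2)=p(v_3)=p(z)=\frac37$.

\item[$C$:] Vertices $v_1,\dots,v_5,z$, where the pairs $v_iv_{i+1}$ (indices modulo $5$) are single and all other pairs are full. Put $p(v_i)=\frac{18}{35}$ and $p(z)=\frac37$.

\item[$B_j$:] ($j\ge2$) A tournament $K$ of order $j$ and a single pair $yz$ outside $K$, where all pairs between $K$ and $\{y,z\}$ are full. With $e=2\lfloor j/2\rfloor$, put $p(y)=\frac{3e}{3e+2}$, $p(z)=\frac6{3e+2}$, and $p=\kappa:=\frac{6e}{j(3e+2)}$ on $K$.
\end{itemize}

Let $\cP$ be the set of vectors of all configurations in $R$.

\begin{lemma}\label{lem:realize}
Every $p\in\cP$ is a nonnegative combination of the vectors $\chi_W$ with $W\in\cW(R)$.
\end{lemma}

\begin{proof}
For a single pair $uv$, let $[uv]$ denote its two vertices in the order of the edge between them. Recall that every tournament has a Hamiltonian path.

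For $A_j$, let $u_1\dots u_j$ be a Hamiltonian path of $K$. Write down $u_1\dots u_jz$ twice, and insert $y$ after every second term. Any three cyclically consecutive terms now consist of $y$ and two consecutive vertices of the cycle $u_1\dots u_jz$. So this is a walk, of length $3(j+1)$, and its vector is proportional to $p$.

For $P$, we may assume by symmetry that $(v_2,v_3)$ is an edge. Consider
\[
z\ \ v_4\ \ [v_1v_2]\ \ [v_3v_4]\ \ v_1 .
\]
Two terms at cyclic distance at most $2$ form a full pair, unless they form one of the two brackets or they are $v_2,v_3$ in this order. So this is a walk, and its vector is proportional to $p$. The vector of $C$ is the average of the vectors of the five copies of $P$ obtained by deleting one $v_i$.

For $B_j$, let $u_1\dots u_e$ be a Hamiltonian path of an $e$-subset of $K$. Then
\[
u_1u_2\ \ y\ \ u_3u_4\ \ y\ \ \cdots\ \ y\ \ u_{e-1}u_e\ \ [yz]
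\]
is a walk of length $\frac{3e}2+1$ which contains $y$ exactly $e/2$ times. Averaging over all $e$-subsets of $K$ gives a multiple of $p$.
\end{proof}

The next lemma says that an undominated vertex either creates a triangle or a box, or gives a new configuration.

\begin{lemma}\label{lem:extend}
Let $F$ be a configuration with apex $z$ and vector $p$. Let $x\in V$ be a vertex which $p$ does not dominate, and suppose that $(F-z)+x$ is not rich. If $F$ has type $B_j$, suppose also that $x$ lies in no triangle of $F+x$. Then $F$ does not have type $C$, and $F+x$ contains a configuration $F'\ni x$ with apex $z$ such that
\begin{enumerate}
\item if $F$ has type $A_j$, then $F'$ has type $A_{j+1}$, or $j=2$ and $F'$ has type $P$;
\item if $F$ has type $P$, then $F'$ has type $C$ or $A_3$;
\item if $F$ has type $B_j$, then $F'$ has type $B_{j+1}$, with tournament $K+x$.
\end{enumerate}
\end{lemma}

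\begin{proof}
Write $\beta(w)=b(x,w)$ and $\beta(K)=b(x,K)$. Note that $\beta(w)\le1$ implies $x\ne w$.

\medskip\noindent\textbf{Case 1: $F$ has type $A_j$.}
We are given that $\beta(y)+\frac2{j+1}(\beta(K)+\beta(z))<2$, so $\beta(y)\le1$.

Suppose that $\beta(y)=0$. Then $\beta\ge1$ on $K$, as otherwise $x$, $y$ and a vertex of $K$ form a triangle. Since $\beta(K)+\beta(z)\le j$, we get $\beta=1$ on $K$ and $\beta(z)=0$. Thus $F+x$ has type $A_{j+1}$.

Suppose that $\beta(y)=1$. Then $\beta$ vanishes on at most one vertex of $K$, since two such vertices would form a box with $xy$. Hence $j-1\le\beta(K)\le\beta(K)+\beta(z)<\frac{j+1}2$. This forces $j\le2$, $\beta(K)=j-1$ and $\beta(z)=0$. If $j=1$, then $F+x$ has type $A_2$ with tournament $\{x,y\}$. If $j=2$, write $K=\{u,u'\}$ with $\beta(u)=1$ and $\beta(u')=0$. Then $y,x,u,u',z$ is a configuration of type $P$.

\medskip\noindent\textbf{Case 2: $F$ has type $P$.}
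With $\beta_i=\beta(v_i)$, we are given that
\[
2\beta_1+\beta_2+\beta_3+2\beta_4+\beta(z)\le4 .
\]
By symmetry assume that $\beta_1\le\beta_4$. If $\beta_1\ge1$, then $\beta_1=\beta_4=1$ and the other terms vanish, so $F+x$ has type $C$. Now let $\beta_1=0$. As $v_1v_3$ and $v_1v_4$ are full, we have $\beta_3,\beta_4\ge1$, and therefore $\beta_4=1$. If $\beta_2=0$, then $v_1v_2$ and $xv_4$ form a box. So $\beta_2=\beta_3=1$ and $\beta(z)=0$. Now the tournament $\{v_3,v_4,x\}$, together with $v_1$ and $z$, has type $A_3$.

\medskip\noindent\textbf{Case 3: $F$ has type $C$.}
Since $4\cdot\frac{18}{35}>2$, we have $\sum_i\beta(v_i)\le3$, so $\beta$ vanishes on at least two of the $v_i$. It does not vanish on both vertices of a full pair among them. So we may assume that $\beta(v_1)=\beta(v_2)=0$ and $\beta(v_3)=\beta(v_4)=\beta(v_5)=1$. Then $v_1v_2$ and $xv_4$ form a box, a contradiction.

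\medskip\noindent\textbf{Case 4: $F$ has type $B_j$.}
We have $j\kappa=2p(y)=\frac{6e}{3e+2}$ and $\kappa<1$. Using $e\ge2$ and $3e\ge2j$, we see that each of $p(y)$, $p(z)$ and $\kappa$ is at least $\frac4{3e+2}$. Hence
\begin{equation}\label{eq:B}
j\kappa+\min\{p(y),p(z),\kappa\}\ge2 .
\end{equation}
If $\beta\ge1$ on $K$, then \eqref{eq:B} forces $\beta=1$ on $K$ and $\beta(y)=\beta(z)=0$, which gives (iii).

Otherwise $\beta$ vanishes somewhere on $K$, and so $\beta(y),\beta(z)\ge1$ because $x$ lies in no triangle of $F+x$. By \eqref{eq:B} we have $2p(y)+p(z)\ge2$, so $\beta(y)=1$. As in Case 1, $\beta$ vanishes on only one vertex of $K$. But then $(bp)(x)\ge|p|-\kappa>2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:walks}(i) for $k=2$]
We check condition (ii) of Lemma \ref{lem:homotopy}. Suppose that $S$ is not rich and $S+z$ is, and consider the configurations in $S+z$ with apex $z$.

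If $S+z$ contains a triangle, then that triangle contains $z$ and has type $A_1$. In this case choose a configuration $F$ whose type comes as late as possible in the list
\[
A_1,\ A_2,\ P,\ C,\ A_3,\ A_4,\ A_5,\ \dots
\]
If $S+z$ contains no triangle, then $z$ lies in a box, which has type $B_2$. In this case choose $F$ of type $B_j$ with $j$ as large as possible.

In either case the vector of $F$ dominates $S$, since for an undominated $x\in S$ Lemma \ref{lem:extend} would contradict the choice of $F$. By Lemma \ref{lem:homotopy},
\begin{equation}\label{eq:hull}
3\mu\ \text{lies in the convex hull of }\cP,
\end{equation}
and Lemma \ref{lem:realize} finishes the proof.
\end{proof}

\subsection{Divisibility}

Let $\Gamma$ be the quotient of $\mathbb Z^V$ by the subgroup generated by the vectors $\chi_W$ with $W\in\cW(R)$. Write $\bar x\in\Gamma$ for the class of the unit vector at $x$. It remains to show that $\bar x=0$ for every vertex $x$.

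\begin{claim}\label{clm:triangle}
If $x$ lies in a triangle, then $\bar x=0$.
\end{claim}

\begin{proof}
Let $X$ be the triangle. Since $\sum_w\mu(w)b(w,X)<2$, some $w$ has $b(w,X)\le1$. At most one edge is missing from $X+w$, so we can write $X+w=\{y,z,u,u'\}$, where all pairs containing $y$ or $z$ are full and $(u,u')$ is an edge. The walks $yzu$, $yzu'$ and $yzuu'$ give $\bar u=\bar u'=0$ and $\bar y+\bar z=0$. The walk $y\,u\,u'\,y\,z\,u\,y\,u'\,z$ then gives $3\bar y+2\bar z=0$. So $\bar y=\bar z=0$ as well.
\end{proof}

\begin{claim}\label{clm:B}
In a configuration of type $B_j$ with $j\ge3$, we have $\bar u=0$ for all $u\in K$. If $j\ge4$, then also $\bar z=0$.
\end{claim}

\begin{proof}
Any two vertices of $K$ form a box with $yz$. As $j\ge3$, it follows that all vertices of $K$ have the same class $g$, and that $2g+\bar y+\bar z=0$. Write $[yz]=ww'$ and take three vertices of $K$, forming a path $u_1u_2u_3$. If $(u_1,u_3)$ is an edge, then $u_1u_2u_3ww'$ is a walk. Otherwise $(u_3,u_1)$ is an edge and $wu_1w'u_2u_3$ is a walk. In both cases $3g+\bar y+\bar z=0$, so $g=0$ and $\bar y+\bar z=0$. If $j\ge4$, then the walk $u_1u_2\,y\,u_3u_4\,[yz]$ along a path in $K$ gives $2\bar y+\bar z=0$, and hence $\bar z=0$.
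\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:walks}(ii) for $k=2$]
Let $x\in V$. By Claim \ref{clm:triangle} we may assume that $x$ lies in no triangle. Since $3(b\mu)(x)<2$, it follows from \eqref{eq:hull} that the vector $p$ of some configuration $F$ does not dominate $x$. Let $z$ be the apex of $F$. Inspecting the four types shows that $F-z$ is not rich.

Suppose first that $F$ has type $A_j$, $P$ or $C$. In configurations of these types every vertex lies in a triangle, so $x$ belongs to none of them. Lemma \ref{lem:extend} therefore shows that $(F-z)+x$ is rich. Hence $x$ forms a box with three vertices of $F$. Their classes vanish by Claim \ref{clm:triangle}, so $\bar x=0$.

Now let $F$ have type $B_j$. If $(F-z)+x$ is not rich, then $\bar x=0$ by Lemma \ref{lem:extend}(iii) and Claim \ref{clm:B}. Otherwise $K+y+x$ contains a box through $x$, whose single pairs must be $xy$ and a pair $uu'$ from $K$. Comparing it with the box formed by $zy$ and $uu'$ gives $\bar x=\bar z$. Since $x$ lies in no triangle, $b(x,z)\ge1$.

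If $b(x,z)=1$, then the tournament $\{x,y,z\}$ and the pair $uu'$ form a configuration of type $B_3$, so $\bar x=0$ by Claim \ref{clm:B}. If $b(x,z)=2$, then $p(y)+2p(z)\le(bp)(x)<2$. For $j\le3$ the left side equals $9/4$, so $j\ge4$, and Claim \ref{clm:B} gives $\bar x=\bar z=0$.
\end{proof}

\section{Conclusion}

We have not determined the best constant for $k\ge3$, but we expect Example \ref{ex:lower} to be asymptotically extremal for every $k$.

\begin{conjecture}\label{conj:all}
For all $k\ge3$, all $\eta,\xi>0$ and all large $n$, every $(k,\xi)$-connected digraph $D$ on $n$ vertices with $\delta(D)\ge(2-\frac2{k+1}+\eta)n$ contains the $k$th power of a Hamiltonian cycle.
\end{conjecture}

Section \ref{sec:build} and Lemma \ref{lem:homotopy} apply unchanged with $r=k+1$. So Conjecture \ref{conj:all} would follow from Proposition \ref{prop:walks} for this value of $r$.

\end{document}
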